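\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Splitting theorems for geometrically formal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
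Let $M$ be a closed simply connected Riemannian manifold whose harmonic forms
form an algebra. We show that a single Killing field with a small, non-empty
zero set forces $M$ to be diffeomorphic to a product of $b_2(M)$ symplectic
manifolds and a manifold with $b_2=0$. Without any symmetry, non-negative Ricci
curvature forces each class in $H^2$ with square zero to come from an $\Sph^2$
factor. This answers a question of Amann and Ziller for torus invariant metrics
on Eschenburg and Bazaikin spaces, and for all metrics with $\Ric\ge0$ on
Eschenburg spaces. We also give a topologically non-formal manifold with
$\sec\ge 0$ and $\Ric_2>0$.
\end{abstract}

\maketitle

Following Kotschick \cite{Ko1}, one calls a metric on a closed manifold
\emph{geometrically formal} if its harmonic forms are closed under wedge
products. The model case is a compact symmetric space. Such a metric makes the
manifold formal in the sense of rational homotopy theory, a property which
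positively curved manifolds are conjectured to have.

\smallskip

Amann and Ziller \cite{AZ} proved that, apart from metrics on rational homology
spheres, the only geometrically formal homogeneous metrics of positive curvature
are the symmetric ones. They asked whether the inhomogeneous examples of
Eschenburg \cite{Es} and Bazaikin \cite{Baz} carry geometrically formal metrics.
Their computations with invariant forms need a transitive group. The
obstructions to arbitrary metrics in \cite{KT,Sf} come from relations in the
real cohomology ring. They do not help either, because these spaces have the
real cohomology of the symmetric spaces $\Sph^2\times\Sph^5$ and
$\CP^2\times\Sph^9$.

\smallskip

We show that, under weak assumptions on the metric, geometric formality turns
such a manifold into an actual product. Our first result has no curvature
assumption and needs only one Killing field.

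\begin{main}\label{A}
Let $M$ be a closed simply connected manifold with a geometrically formal
metric. Suppose there is a Killing field with non-empty zero set, each component
of which is a point, a circle, or a $3$-manifold with finite fundamental group.
Then $M$ is diffeomorphic to
$$
X_1\times\dots\times X_r\times N,\qquad r=b_2(M),
$$
where each $X_i$ is symplectic with $b_2(X_i)=1$, and $b_2(N)=0$.
\end{main}

The factor $N$ may be a point. Our second result has no symmetry assumption.

\begin{main}\label{B}
Let $M$ be a closed simply connected manifold with a geometrically formal metric
of non-negative Ricci curvature. If $0\ne x\in H^2(M,\R)$ and $x^2=0$, then $M$
is diffeomorphic to a product $\Sph^2\times N$ in which $x$ is pulled back from
$\Sph^2$.
\end{main}

For instance, a $5$-manifold with such a metric is a rational homology sphere or
$\Sph^2\times \Sph^3$. Neither splitting is isometric in general. Indeed, let
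$g_y$, $y\in\Sph^n$, be a family of metrics on $\Sph^2$ with the same area form.
Then $g_y+g_{\Sph^n}$ is geometrically formal. It has $\Ric>0$ if it is close to
the round product and $n\ge2$, and it can be chosen invariant under a circle as
in Theorem \ref{A}.

\begin{cor*}
Let $M^7$ be an Eschenburg space and $M^{13}$ a Bazaikin space from the
positively curved families.
\begin{itemize}
\item[(a)] No metric with $\Ric\ge0$ on $M^7$ is geometrically formal.
\item[(b)] If a $2$-torus acts effectively on $M^7$ and preserves some metric of
positive curvature, then it preserves no geometrically formal metric.
\item[(c)] No metric on $M^{13}$ invariant under the natural torus action is
geometrically formal.
\end{itemize}
\end{cor*}

The Aloff--Wallach spaces and the Berger space $B^{13}$ belong to these
families, and their homogeneous metrics are covered by (b) and (c).

\smallskip

Topological formality behaves differently when positive sectional curvature is
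relaxed. Recall that $\Ric_2>0$ means $\sec(v,e_1)+\sec(v,e_2)>0$ for all
orthonormal $v,e_1,e_2$. This is the first step on the scale of conditions
leading from $\sec>0$ to $\Ric>0$, and the formality conjecture is already false
there.

\begin{main}\label{C}
There is a closed simply connected $11$-manifold with $\sec\ge0$ and $\Ric_2>0$
which has a non-trivial triple Massey product.
\end{main}

These results fall short of settling the two problems in \cite{AZ}. We do not
know whether an Eschenburg or Bazaikin space has a geometrically formal metric
outside the classes in the Corollary. In particular we have no analogue of (a)
for Bazaikin spaces. The formality conjecture for $\sec>0$ also remains open.

\smallskip

Geometrically formal metrics under curvature assumptions were studied in
dimensions at most four in \cite{Ba,Ko2}. That harmonic $2$-forms of such a
metric define pairs of foliations is known from \cite{Ko1,BK,GN}. Our proofs of
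Theorems \ref{A} and \ref{B} consist in finding one compact simply connected
leaf. A volume bound, in the spirit of \cite{EMS}, then shows that all leaves of
this foliation are compact, and a theorem of Blumenthal and Hebda \cite{BH}
gives the product. In Theorem \ref{A} the leaf comes from Frankel's Morse theory
for moment maps \cite{Fr}, carried out on a leaf which is not known beforehand
to be compact. In Theorem \ref{B} it comes from a curvature identity of the kind
used by Brito \cite{Br} and Walczak \cite{Wa}, together with a special case of
Connes' theorem on spherical leaves \cite{Co}, which we prove directly. Theorem
\ref{C} uses quotients of products, as do the constructions in \cite{Wi,DDGR}.

\smallskip

Section 1 sets up the foliations and proves the splitting criterion. Sections 2
and 3 contain the proofs of Theorems \ref{A} and \ref{B}. We deduce the
Corollary in Section 4 and prove Theorem \ref{C} in Section 5.

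\section{Preliminaries}

In Sections 1--3, $M$ is closed and simply connected and its metric is
geometrically formal. Cohomology has real coefficients. Every harmonic form
$\gamma$ has constant length, since $\gamma\wedge *\gamma$ is harmonic of top
degree.

Let $0\ne x\in H^2(M)$ have harmonic representative $\omega$. The \emph{height}
of $x$ is the largest $k$ with $x^k\neq0$. The powers of $\omega$ are harmonic,
so $\omega^{k+1}=0$ and $\omega^k$ has no zeros. Thus $\omega$ has constant rank
$2k$. Put
$$
F=\ker\omega,\qquad E=F^\perp,\qquad \alpha=\omega^k/|\omega^k|,\qquad
\beta=*\alpha .
$$
The forms $\alpha$ and $\beta$ are closed, and they are the volume forms of $E$
and $F$. Hence their kernels $F$ and $E$ integrate to foliations $\cF$ and
$\cE$. The leaves are calibrated, and therefore minimal. The form $\beta$
defines a holonomy invariant measure on transversals to $\cE$. Since $M$ is
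compact, the leaves are complete, and the volumes of their intrinsic unit balls
have a positive lower bound.

We say that $x$ \emph{splits off} if there is a diffeomorphism
$M\cong X_x\times N$ taking $\cE$ and $\cF$ to the two product foliations. We
then write $\pi_x\colon M\to X_x$ for the projection. Since $\omega$ is closed
with kernel $F$, it is the pull back of a symplectic form on $X_x$.

We will use the following result.

\begin{thm}[Blumenthal--Hebda \cite{BH}]\label{BH}
Suppose a complete simply connected Riemannian manifold has a totally geodesic
foliation with integrable orthogonal complement. Then it is diffeomorphic to a
product in such a way that the two foliations become the product foliations.
\end{thm}

\begin{prop}\label{leaf}
If $\cE$ has a compact simply connected leaf, then $x$ splits off.
\end{prop}

\begin{proof}
Let $\Omega\ne\emptyset$ be the union of the compact leaves of $\cE$ with finite
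fundamental group. By Reeb's local stability theorem \cite{CC}, $\Omega$ is
open, and every leaf $L'$ near a leaf $L\subset\Omega$ covers $L$ under the
projection of a tubular neighborhood. If the degree is $d$, then
$\vol L'=d\vol L$ because $\alpha$ is closed. So $|\pi_1(L)|\vol L$ is locally
constant on $\Omega$. On a component $\Omega_0$ of $\Omega$ the leaves therefore
have bounded volume, and hence intrinsic diameter at most some $D$.

We claim that $\Omega_0$ is closed. Let $p_i\in\Omega_0$ converge to $p$, and
let $L_i$ and $L$ be the leaves through these points. Each $q\in L$ is a limit
of points $q_i\in L_i$. Join $p_i$ to $q_i$ by a geodesic of $L_i$ of length at
most $D$. A subsequence converges to a geodesic of $L$ from $p$ to $q$. Thus $L$
has diameter at most $D$ and is compact. Moreover, $L_i$ is the image of the
closed $D$-ball in $E_{p_i}$ under the leafwise exponential map. So it lies in
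any given neighborhood of $L$ for large $i$. The tubular projection $L_i\to L$
is then a local diffeomorphism, hence a finite covering, and $\pi_1(L)$ is
finite. This proves the claim.

It follows that all leaves of $\cE$ are compact with finite holonomy, so the
leaf space is an orbifold. Pull back a metric from this orbifold to $F$, keep
the metric on $E$, and keep $E\perp F$. For the new metric $\cE$ is a Riemannian
foliation, so the orthogonal foliation $\cF$ is totally geodesic. Now apply
Theorem \ref{BH}.
\end{proof}

\section{Metrics with a Killing field}

Let $K$ be a Killing field as in Theorem \ref{A}, with zero set $Z$. Its flow
fixes every harmonic form.

\begin{lem}\label{morse}
Every $0\ne x\in H^2(M)$ splits off. If $b_2(X_x)\ge2$, then $\pi_x^*H^2(X_x)$
contains a non-zero class of smaller height than $x$.
\end{lem}

\begin{proof}
The flow of $K$ preserves $E$ and $F$. For $q\in Z$ let $A_q$ be the restriction
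of the skew symmetric map $\nabla K$ to $E_q$. We first show that $A_q$ is
invertible.

For a component $C$ of $Z$ we have $TC=(TC\cap E)\oplus(TC\cap F)$. The ranks of
the summands are upper semicontinuous with constant sum, hence constant. The
first summand is $\ker A_q$. The form $\omega$ is non-degenerate on it, since it
is the fixed space of a compact group of symplectic maps. If it is non-zero,
then $\dim C=3$ and it defines a foliation of $C$ by surfaces on which $\omega$
is an area form. As $\pi_1(C)$ is finite, there is a compact leaf by Novikov's
theorem \cite{CC}. This is impossible because $\omega|_C$ is exact.

Now let $L$ be the leaf of $\cE$ through a point of $Z$. It is invariant under
the flow, so $K$ is tangent to $L$. Write $\iota_K\omega=d\mu$ on $M$ and put
$f=\mu|_L$. The critical points of $f$ are the points $q\in Z\cap L$, and the
Hessian there is $\omega(A_q\,\cdot\,,\cdot)$. It is non-degenerate and
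invariant under the group $e^{tA_q}$, which has no non-zero fixed vector. So $f$
is a Morse function and all its indices are even.

Next we bound the length of its gradient lines. The set $\mu(Z)$ is finite. Let
$\delta(t)$ be the distance from $t\in\R$ to this set. Near $Z$ the length $|K|$
is comparable to the distance from $Z$, and $d\mu$ vanishes along $Z$. By
compactness of $M$, the function $\delta\circ\mu$ is therefore bounded by a
multiple of $|K|^2$. Since $K$ is tangent to $L$ and $\omega|_E$ is
non-degenerate, we obtain a constant $c>0$ with
$$
|\nabla f|\ge c\,\sqrt{\delta\circ f}\qquad\text{on } L .
$$
Parametrizing a non-constant gradient line by the value of $f$, we see that its
length is at most
$$
\ell=\frac1c\int_{\min\mu}^{\max\mu}\frac{dt}{\sqrt{\delta(t)}}<\infty .
$$
As $L$ is complete, every downward gradient line converges to a critical point.

There are at most countably many critical points, and the stable manifolds of
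those which are not local minima have codimension at least two. The complement
of these stable manifolds is thus dense and connected. It is the disjoint union
of the basins of the local minima, which are open. So there is exactly one local
minimum $q$, and its basin is dense. Hence $L$ lies in the closed ball of radius
$\ell$ about $q$ and is compact. It is simply connected because $f$ has no
critical point of index one. By Proposition \ref{leaf}, $x$ splits off.

For the second claim, let $k$ be the height of $x$. Let $\eta$ be a harmonic
form whose class lies in $\pi_x^*H^2(X_x)$ and is not a multiple of $x$. At the
minimum $q$, the form $\omega(A_q\,\cdot\,,\cdot)$ on $E_q$ is positive
definite. The form $\eta(A_q\,\cdot\,,\cdot)$ is symmetric since $\eta$ is
invariant. So $\zeta=\eta-\lambda\omega$ is degenerate on $E_q$ for some
$\lambda\in\R$. The harmonic form $\zeta^k\wedge\beta$ vanishes at $q$, and thus
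everywhere. On the other hand $[\zeta]^k$ is a multiple of $x^k$, because
$\dim X_x=2k$, and $x^k[\beta]\ne0$. Hence $[\zeta]^k=0$.
\end{proof}

\begin{lem}\label{sum}
Let $x,y\in H^2(M)$ be non-zero of heights $k,j$, and suppose $x^ky^j\ne0$. Then
$(\pi_x,\pi_y)$ induces a diffeomorphism $X_{x+y}\to X_x\times X_y$.
\end{lem}

\begin{proof}
Let $\omega,\eta$ be the harmonic representatives. The form
$\omega^k\wedge\eta^j$ has no zeros, so $(\pi_x,\pi_y)$ is a submersion. The
form $\omega+\eta$ is the pull back of a symplectic form under this submersion.
Its kernel is therefore the tangent bundle of the fibers. So we get a local
diffeomorphism $X_{x+y}\to X_x\times X_y$ between closed simply connected
manifolds, and this is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $b_2(M)>0$. By Lemma \ref{morse}, a non-zero class of minimal
height splits off a symplectic factor with $b_2=1$.

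Suppose inductively that $M\cong X_x\times N$, where $x$ has height $k$ and
$X_x$ is a product of symplectic manifolds with $b_2=1$. If $b_2(N)=0$ we are
done. Otherwise choose $0\ne y\in H^2(N)\subset H^2(M)$ whose height $j$ is
minimal among such classes. By the K\"unneth formula $x^ky^j\ne0$, so
$X_{x+y}\cong X_x\times X_y$ by Lemma \ref{sum}. To complete the induction we
only need $b_2(X_y)=1$.

If this fails, Lemma \ref{morse} gives $0\ne z\in\pi_y^*H^2(X_y)$ with $z^j=0$.
Since $X_x\times X_y$ is a factor of $M$, we have $x^kz\ne0$. Write $z=z'+z''$
with $z'\in H^2(X_x)$ and $z''\in H^2(N)$. Then $x^kz'=0$, so $z''\ne0$.
Restricting $z^j=0$ to $N$ gives $(z'')^j=0$, contrary to the choice of $j$.
\end{proof}

\section{Metrics with non-negative Ricci curvature}

We now prove Theorem \ref{B}. Here $x$ has height one, so the leaves of $\cE$
are oriented surfaces. Let $\kappa\colon M\to\R$ be their Gauss curvature. Let
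$B_\cE$ and $B_\cF$ be the second fundamental forms of the two foliations, and
let $e_1,e_2$ and $f_a$ be local orthonormal frames of $E$ and $F$.

The form $\alpha=e^1\wedge e^2$ is harmonic of length one, and
$|\nabla\alpha|^2=|B_\cE|^2+|B_\cF|^2$. Its Bochner formula therefore reads
$$
0=|B_\cE|^2+|B_\cF|^2+\sum_{i,a}\sec(e_i,f_a).
$$
Since the leaves are minimal, the Gauss equation gives
$2\kappa=2\sec(e_1,e_2)-|B_\cE|^2$. Adding the two equations, we find
\begin{equation}\label{gauss}
2\kappa=\Ric(e_1,e_1)+\Ric(e_2,e_2)+|B_\cF|^2\ \ge\ 0 .
\end{equation}

Suppose that $\kappa$ vanishes identically. Then $B_\cF=0$ by \eqref{gauss}, and
Theorem \ref{BH} shows that the leaves of $\cE$ are factors of $M$. They would
be closed, simply connected and flat, which is impossible. So $\kappa$ is
positive somewhere.

Cover $M$ by finitely many relatively compact foliated charts
$U_i=D^2\times T_i$ for $\cE$, with $\kappa>0$ on the closure of $U_1$. By the
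theorems of Gauss--Bonnet and Cohn-Vossen, a complete surface with $\kappa\ge0$
has total curvature at most $4\pi$. Hence there is a number $m$ such that every
leaf contains at most $m$ plaques of $U_1$.

Let $T$ be the disjoint union of the $T_i$, with the finite measure $\nu$
defined by $\beta$. Write $L_t$ for the leaf containing the plaque $t$. The set
of pairs $(s,t)\in T_1\times T$ with $L_s=L_t$ is a countable disjoint union of
graphs of holonomy maps restricted to Borel sets. These maps preserve $\nu$.
Summing over the graphs we obtain
$$
\int_{T_1}\#\{t\in T\mid L_t=L_s\}\,d\nu(s)
=\int_T\#\{s\in T_1\mid L_s=L_t\}\,d\nu(t)\le m\,\nu(T).
$$
So almost every leaf meeting $U_1$ consists of finitely many plaques, and is
compact. Such a leaf is oriented and has positive total curvature, so it is a
$2$-sphere. Theorem \ref{B} now follows from Proposition \ref{leaf}. \qed

\section{The Eschenburg and Bazaikin spaces}

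To prove the Corollary, we show that these spaces do not split and that they
have suitable Killing fields.

\subsection{The Eschenburg spaces}
Here $M^7$ is a quotient of $\SU(3)$ by a free circle action. Thus
$\pi_4(M^7)=\pi_4(\SU(3))=0$, whereas $\pi_4(\Sph^2)=\Z_2$. So $M^7$ has no
$\Sph^2$ factor. The generator of $H^2(M^7,\R)$ has square zero, and (a) follows
from Theorem \ref{B}.

For (b) we use two facts about isometric actions on closed simply connected odd
dimensional manifolds of positive curvature, see \cite{GS}. Every $2$-torus
contains a circle with a fixed point, and a circle can have a fixed point set of
codimension two only if the manifold is a sphere. So our torus contains a circle
whose fixed point set is non-empty, with components of dimension $1$ or $3$. The
latter are totally geodesic in the positively curved metric, and hence have
finite fundamental group. If this circle preserved a geometrically formal
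metric, Theorem \ref{A} would give a symplectic factor. As the generator of
$H^2$ has height one, this factor would be $\Sph^2$, which we have excluded.

\subsection{The Bazaikin spaces}
We write
$$
M^{13}=S\backslash \Un(5)/H,\qquad H=\Sp(2)\times\Un(1),\qquad
S=\{\diag(z^{q_1},\dots,z^{q_5})\},
$$
where $S$ acts freely modulo a finite kernel. The natural torus action is that
of the diagonal torus $T^5\subset\Un(5)$ on the left. We arrange that
$T_H=\{\diag(a,\bar a,b,\bar b,c)\}$ is a maximal torus of $H$. Its centralizer
in $\Un(5)$ is $T^5$.

Let $K$ be the vector field on $M^{13}$ induced by a dense one parameter
subgroup of $T_H$. It vanishes at the base point. Let $u\in\Un(5)/H$ lie over
any zero of $K$. The stabilizer of $u$ in the $4$-torus $T_H\cdot S$ contains a
$3$-torus $T'$, which induces the same group of transformations of $M^{13}$ as
$T_H$. Being a maximal torus in a conjugate of $H$, it is conjugate to $T_H$. So
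its fixed space in $T_u(\Un(5)/H)$ has dimension $5-3=2$. This space contains
the direction of the $S$ orbit. Hence the zero set of $K$ is a union of circles.

If a $T^5$ invariant metric were geometrically formal, Theorem \ref{A} would
give a simply connected symplectic factor $X$ with $b_2(X)=1$. The generator of
$H^2(M^{13})$ has height two, so $\dim X=4$ and $X$ is homotopy equivalent to
$\CP^2$. Then $\pi_8(X)=\pi_8(\Sph^5)=\Z_{24}$ is a summand of $\pi_8(M^{13})$.
But $\Un(5)/H=\SU(5)/\Sp(2)=\SU(6)/\Sp(3)$, for which $\pi_8$ is in the stable
range. By Bott periodicity
$$
\pi_8(M^{13})=\pi_8(\SU/\Sp)=\pi_{10}(\operatorname{O})=0 .
$$
This contradiction proves (c). \qed

\section{The manifold $M^{11}$}

Let $W=\SU(3)/\{\diag(z,z,\bar z^2)\}$. This is a principal $\SO(3)$ bundle over
$\CP^2$. It has a positively curved metric invariant under
$\SU(3)\times\SO(3)$, obtained from a biinvariant metric by shrinking
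$\mathfrak u(2)$ \cite{AW}. We show that the closed simply connected manifold
$$
M^{11}=(W\times W)/\Delta\SO(3)
$$
has the properties in Theorem \ref{C}.

\subsection{Curvature}
Give $\SU(3)$ a biinvariant metric, and give $M^{11}$ the submersion metric from
$$
M^{11}=\bigl(W\times W\times\SU(3)\bigr)/\bigl(\SU(3)\times\SO(3)\bigr),
$$
where $\SU(3)$ acts from the left on all three factors. By O'Neill's formula
$\sec\ge0$, and the horizontal lift of a zero curvature plane has zero
curvature.

Let $m\colon TW\to\mathfrak{su}(3)$ and $u\colon TW\to\mathfrak{so}(3)$ be the
adjoints of the two infinitesimal actions. In the right trivialization of
$T\SU(3)$, the horizontal vectors are
$$
\bigl(X_1,\ X_2,\ -m(X_1)-m(X_2)\bigr)\qquad\text{with}\quad u(X_1)+u(X_2)=0 .
$$
We denote such a vector by $(X_1,X_2)$. At the point of $W$ represented by
$g\in\SU(3)$, the map $m$ sends $\ker u$ isomorphically onto $\Ad_g\fp$, where
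$\fp=\mathfrak u(2)^\perp$. A non-zero element of $\fp$ has three distinct
eigenvalues $0,\pm i\lambda$, so its centralizer is abelian. Commuting elements
of $\fp$ are linearly dependent, since $\CP^2$ has rank one.

A horizontal plane of zero curvature projects to each factor $W$ with rank at
most one. So it has a basis $(X_1,0)$, $(0,X_2)$. Horizontality gives
$u(X_1)=u(X_2)=0$, and the third factor gives $[m(X_1),m(X_2)]=0$.

We claim that a non-zero horizontal vector $v$ lies in at most one such plane.
This is clear if both components of $v$ are non-zero. Otherwise we may assume
$v=(X_1,0)$. If $(0,X_2)$ and $(0,X_2')$ both span zero curvature planes with
$v$, then $m(X_2)$ and $m(X_2')$ lie in the centralizer of $m(X_1)$. So they
commute, and $X_2,X_2'$ are proportional. The claim follows, and with
$\sec\ge0$ it gives $\Ric_2>0$.

\subsection{A Massey product}
The manifold $M^{11}$ fibers over $\CP^2\times\CP^2$ with fiber $\SO(3)$. This
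fibration is pulled back from the diagonal $B\SO(3)\to B\SO(3)\times B\SO(3)$.
So the generator of $H^3(\SO(3))$ transgresses to a non-zero multiple of the
difference of the two Pontryagin classes. The Pontryagin class of $W\to\CP^2$ is
non-zero because $H^4(W,\R)=0$. Hence $M^{11}$ has the real model \cite{FHT}
$$
\R[x,y]/(x^3,y^3)\otimes\Lambda(z),\qquad |x|=|y|=2,\quad |z|=3,\quad
dz=x^2-y^2 .
$$
Here $H^3=0$. Also $H^5=0$, since $d(zx)=-xy^2$ and $d(zy)=x^2y$.

Put $w=x^2-xy+y^2$. Then $(x-y)(x+y)=dz$ and $(x+y)w=0$. So the Massey product
$\langle x-y,\,x+y,\,w\rangle$ is defined and is represented, up to sign, by
$zw$. Its indeterminacy $(x-y)H^5+H^3w$ is zero. All elements of degree $6$ in
the model are closed, so $zw$ is not exact. This proves Theorem \ref{C}. \qed

\end{document}
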